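\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 20mm  \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -15mm

\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\bl}{\mathbf l}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\head}[1]{\medskip\par{\bf #1}}

\title{Integrals and symmetries of the nonabelian $\mathfrak{so}_3$ Euler top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all polynomial trace integrals and all polynomial symmetries of the matrix Euler top on $\mathfrak{so}_3$, for all values of its parameters, and of the Nahm equation.
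\end{abstract}

\medskip
\noindent{\small Keywords: Euler top, Nahm equation, free associative algebra, Lax representation, trace integral, symmetry}
\medskip

In \cite{S} Sokolov applied the nonabelinization procedure of \cite{SW,AS} to the Euler top and obtained a three-parameter family of matrix systems with a Lax pair. He conjectured that the traces of powers of the Lax matrix give matrix counterparts of all scalar integrals. He also found that one particular quartic symmetry can survive for only two sets of parameters, up to equivalence, and asked how the Lax pair singles them out. For zero parameters he checked up to degree six that there are no higher symmetries. We know of no later progress on these questions. In this note we prove the conjecture and determine all trace integrals and all symmetries, in every degree and for all parameters.

The scalar top $u_1'=u_2u_3$, $u_2'=u_3u_1$, $u_3'=u_1u_2$ has the integrals $I_1=u_1^2-u_3^2$ and $I_2=u_2^2-u_3^2$. Multiplying its right-hand side by $I_1^kI_2^l$ gives a symmetry. Sokolov's system is
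\begin{equation}\label{top}
\begin{cases}
u_1'=\frac12(u_2u_3+u_3u_2)+[u_1,G],\\[1mm]
u_2'=\frac12(u_3u_1+u_1u_3)+[u_2,G],\\[1mm]
u_3'=\frac12(u_1u_2+u_2u_1)+[u_3,G],
\end{cases}
\qquad G=g_1u_1+g_2u_2+g_3u_3,
\end{equation}
where $g\in\C^3$ is $(Y,X,Z)$ in the notation of \cite{S}. The size of the matrices is arbitrary, so, following \cite{MS}, we regard \eqref{top} as a derivation $D$ of the free algebra $\cA=\C\langle u_1,u_2,u_3\rangle$. For $g=0$ we denote it by $D_0$. A {\it trace integral} is an element of $\cA/[\cA,\cA]$ annihilated by $D$. A {\it symmetry} is a derivation $\delta$ commuting with $D$, and its degree is the degree of the polynomials $\delta u_j$. A {\it nonabelinization} of a scalar integral or symmetry is one that reduces to it when the variables commute.

For $x\in\C^3$ we write $x^2=x\cdot x=\sum x_j^2$, and $|x|$ stands for either root of $x^2$. A vector $z\ne0$ is {\it null} if $z^2=0$. Let $\sigma_j$ be the Pauli matrices, $\sigma_1\sigma_2=\ii\sigma_3$, and put $\cL(z)=\sum z_ju_j\otimes\sigma_j$.

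\head{Proposition 1.} For every $g$, the trace integrals of degree $k$ of system \eqref{top} are exactly the linear combinations of $\tr\cL(z)^k$ with null $z$. Their dimensions have the generating function $(1+t^3)/(1-t^2)^2$. Every $I_1^kI_2^l$ has a unique homogeneous nonabelinization.

\head{Remark 1.} The Lax matrix of \cite{S} is conjugate to $\diag(L_1+\ii L_2,\,L_1-\ii L_2)$, in the notation of that paper. Rename its parameters $\sigma,\mu,\nu$ as $e_1,e_2,e_3$. In each block the coefficients of the three variables are mutually orthogonal pure quaternions with squares $z_j^2=\frac14\prod_{k\ne j}(e_j-e_k)^{-1}$. These sum to zero, and each block is conjugate to $\cL(z)$. The directions of these $z$ are dense in the null conic, so Proposition 1 contains the conjecture of \cite{S}.

\head{Proposition 2.} Let $s_d$ be the dimension of the space of homogeneous symmetries of degree $d$ of system \eqref{top}.
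\begin{itemize}
\item[\bf 1.] If $g=(\pm\frac12,\pm\frac12,\pm\frac12)$, then $\sum s_dt^d=(t^2+t^5)/(1-t^2)^2$.
\item[\bf 2.] If $g$ is a permutation of $(0,0,\pm\frac12)$, then $\sum s_dt^d=(t^2+t^3)/(1-t^2)^2$.
\item[\bf 3.] For any other $g$, every symmetry is a constant multiple of $D$.
\end{itemize}
In cases 1 and 2 the symmetries commute with each other, and each scalar symmetry with a multiplier $I_1^kI_2^l$ has a unique homogeneous nonabelinization. Nonconstant $F\in\cA$ with $DF=0$ exist only in case 2. For $g=(0,0,\frac12)$ they are the polynomials in $K=(u_1+u_2)(u_1-u_2)$.

\medskip
We call the fourteen values of $g$ in cases 1 and 2 {\it exceptional}. For them all symmetries are given explicitly by Lemma 5, together with $[\,\cdot\,,K^m]$ in case 2.

\head{Remark 2.} Let $V=\{\eps\in\{\pm1\}^3:\eps_1\eps_2\eps_3=1\}$ act by changing the signs of the variables. This action, the permutations of the variables and the reversal of words (which sends $g$ to $-g$) realize all signed permutations of $g$. So one representative of each case suffices.

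\medskip
We write the Nahm equation as the derivation $N$ of $\cB=\C\langle T_1,T_2,T_3\rangle$ given by $NT_1=\frac{\ii}2[T_2,T_3]$ and its cyclic permutations.

\head{Proposition 3.} The trace integrals of $N$ are spanned by $\tr(z\cdot T)^k$ with null $z$. Its symmetries are spanned by $N$, the three translations and the three rotations of the vector $T$.

\medskip
It is classical that these traces are conserved \cite{H}; for their connection with harmonic polynomials see also \cite{No}. The point of Propositions 1 and 3 is that nothing else is conserved. The link between $D_0$ and $N$ was observed in \cite{S}. Our method is a version of the symbolic method \cite{OW,MNW}. Here the expansion is made around {\it anticommuting} equilibria, which makes the linearized equations autonomous.

\medskip
For $\eps\in V$ let $\sigma_\eps$ be the one of $1,\sigma_1,\sigma_2,\sigma_3$ with $\sigma_\eps\sigma_j\sigma_\eps=\eps_j\sigma_j$. The substitution $u_j=T_j\otimes\sigma_j$ identifies $\cA$ with the subalgebra of $\cB\otimes\Mat_2$ fixed by the simultaneous action of $V$ on both factors, and it identifies $D_0$ with $N$. It also identifies the $V$-invariant elements, traces and derivations of $\cA$ with those of $\cB$. For $T_\pm=T_1\pm\ii T_2$ we have
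$$
NT_\pm=\pm\tfrac12[T_\pm,T_3],\qquad NT_3=-\tfrac14[T_+,T_-].
$$
Equivalently, with the null vector $z(\zeta)=\bigl(\frac12(1-\zeta^2),\frac\ii2(1+\zeta^2),\zeta\bigr)$,
\begin{equation}\label{lax}
NL=[L,\tfrac12T_3-\tfrac12T_-\zeta],\qquad L=z(\zeta)\cdot T=\tfrac12T_++T_3\zeta-\tfrac12T_-\zeta^2 .
\end{equation}

Derivations define vector fields on triples of matrices. These fields preserve block triangular form and commute with the fields $\iota_C=[\,\cdot\,,C]$ for constant matrices $C$.

Diagonal triples are equilibria of $N$. If $T=\left(\begin{smallmatrix}x&\xi\\0&y\end{smallmatrix}\right)$ with $x,y,\xi\in\C^3$, then
$$
N\xi=J_c\xi,\qquad c=x-y,\qquad J_c\xi=\tfrac\ii2\,c\times\xi .
$$
The line $\C c$ is tangent to the conjugation orbit, and $J_c$ has the eigenvalues $\pm|c|/2$ on $\C^3/\C c$.

For $D_0$ we use block diagonal equilibria with blocks $\hat x=(x_1\sigma_1,x_2\sigma_2,x_3\sigma_3)$. A block $\xi$ in the row of $\hat x$ and the column of $\hat y$ lies in the space
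$$
W=(\Mat_2)^3=\bigoplus_{\eps\in V}W_\eps,\qquad W_\eps=\{(n_j\sigma_j\sigma_\eps)_{j}: n\in\C^3\}\cong\C^3 .
$$
The linearization $\cD_0$ of $D_0$ acts on $W_\eps$ as $J_{x-\eps y}$. The directions tangent to the orbit form the subspace $\Gamma=\partial\Mat_2$, where $(\partial M)_j=x_j\sigma_jM-My_j\sigma_j$. Thus $\partial\sigma_\eps$ is the vector $x-\eps y$ of $W_\eps$. For generic $x,y$ the eight eigenvalues $\pm|x-\eps y|/2$ of $\cD_0$ on $W/\Gamma$ are distinct.

The $k$-th {\it symbol} of a polynomial is the $(0,k)$ block of its value on the triple with diagonal blocks $\hat x^0,\dots,\hat x^k$ and blocks $\xi^m$ in the positions $(m-1,m)$. The $k$-th symbol of a trace is its part that is multilinear in blocks $\xi^1,\dots,\xi^k$ placed in the positions $(m,m+1)$, with indices modulo $k$; the zeroth symbol is the value at $\hat x$. The Taylor series at any block diagonal point is a sum of symbols over paths. A nonzero polynomial or trace of degree $d$ has a nonzero $d$-th symbol. For $\cB$ the definitions are the same with $1\times1$ blocks, and $W,\Gamma$ become $\C^3,\C c$.

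We need one computation of second order. Fix a null vector $z$ and a plane $\Pi=\{z\cdot x={\rm const}\}$. For $c\perp z$ define $\kappa_z(c)$ by $z\cdot J_c\xi=\kappa_z(c)\,z\cdot\xi$. It is linear in $c$, and $\kappa_z(c)^2=c^2/4$. A generic pair of points lies on two such planes, which give opposite values of $\kappa_z$. After a complex rotation and a rescaling of $z$ we may assume $z=(1,\ii,0)$. Then $\kappa_z(c)=-c_3/2$.

Take generic $x^0,x^1,x^2\in\Pi$, and let $\theta_{jk}$ and $w_{jk}$ be the values of $x_3$ and $x_1-\ii x_2$ on $x^j-x^k$. Triples near $\diag(x^0,x^1,x^2)$ can be conjugated into the slice where $T_3$ is diagonal. On this slice $N$ becomes $\tilde N=N+[\,\cdot\,,C]$, where $C$ is off-diagonal and $C_{jk}=[T_+,T_-]_{jk}/(4\theta_{jk})$. Put $\ell_{jk}=(T_+)_{jk}$. The diagonal entries of $T_+$ are equal, so $C_{jk}=-w_{jk}\ell_{jk}/(4\theta_{jk})$ to first order in the off-diagonal entries. Hence, for a cyclic permutation $(j,m,k)$ of $(0,1,2)$,
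\begin{equation}\label{three}
\tilde N\ell_{jk}=-\tfrac12\theta_{jk}\ell_{jk}+\frac{\Theta}{4\theta_{jm}\theta_{mk}}\,\ell_{jm}\ell_{mk}+\text{cubic terms},
\qquad \Theta=w_{01}\theta_{12}-w_{12}\theta_{01}\neq0 .
\end{equation}
For all $j\ne k$ the linear part of $\tilde N$ has the eigenvalue $-\theta_{jk}/2$ on $\ell_{jk}$. We complete $\ell_{jk}$ by a coordinate $\bar\ell_{jk}$ with the opposite eigenvalue.

\head{Proof of Proposition 1 and of the first part of Proposition 3.} Inner derivations annihilate traces, so we may take $g=0$. Let $F_k$ be the first nonzero symbol of a trace integral $F$. It is the lowest Taylor term of $F$. Therefore it vanishes when an argument lies in $\Gamma$, and $\sum_mF_k(\dots,\cD_0\xi^m,\dots)=0$. Substituting eigenvectors $\xi^m\in W_{\eps_m}$ on which $F_k\ne0$, we get an identity
$$
\sum_{m=1}^k\pm|x^m-\eps_mx^{m+1}|=0,\qquad x^{k+1}=x^1 .
$$
For $k\ge3$ this is impossible, because the roots have different branch loci. For $k=2$ it forces $\eps_1=\eps_2$, and for $k=1$ it forces $\eps_1=1$. So $k\le2$, and $\sigma_{\eps_1}\cdots\sigma_{\eps_k}$ is scalar. A word that is not $V$-invariant has zero trace on such arguments. Applying this to each $V$-eigencomponent of $F$, we see that $F$ is $V$-invariant, so it is a trace integral of $N$. The same argument shows that $k\le2$ for any trace integral of $N$.

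Now let $F$ be a trace integral of $N$. For $T=\left(\begin{smallmatrix}x&\xi\\ \eta&y\end{smallmatrix}\right)$ write
$$
F=f(x)+f(y)+S(x,y)(\xi,\eta)+\cdots .
$$
Here $S(x,x)$ is the Hessian of $f$. The bilinear part of $NF=0$ is
$$
S(c\times\xi,\eta)-S(\xi,c\times\eta)+(\nabla f(x)-\nabla f(y))\cdot(\xi\times\eta)=0 .
$$
Take the terms of first order in $c$ at $y=x$, and let $c,\xi,\eta$ be the standard basis. The result says that $f$ is harmonic.

Suppose that $f=0$. Then $F_1=\nabla f=0$ and $S(x,x)=0$, and $S$ annihilates $c$ in each argument. On the slice, the quadratic part of $F$ is $\sum_{j<k}(s_{jk}\ell_{jk}\ell_{kj}+\bar s_{jk}\bar\ell_{jk}\bar\ell_{kj})$. Here $s_{jk}=s_{kj}=s(x^j,x^k)$ and $s(x,y)=S(x,y)(n,n)$, where $n$ is the null vector with $n\perp c$, $z\cdot n=1$. The vector $n$ depends only on the direction of $c$.

Consider the coefficient of $\ell_{01}\ell_{12}\ell_{20}$ in $\tilde NF=0$. The cubic part of $F$ does not contribute, since $\theta_{01}+\theta_{12}+\theta_{20}=0$. So \eqref{three} gives
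$$
\theta_{01}s_{01}+\theta_{12}s_{12}+\theta_{20}s_{20}=0 .
$$
Thus $(x_3-y_3)s(x,y)=\mu(x)-\mu(y)$ for a rational function $\mu$ on $\Pi$. The left side vanishes to second order as $y\to x$ along a generic line, so $\mu$ is constant and $s=0$. Using both planes through a generic pair, we get $S=0$. Hence $F=0$.

So $F\mapsto f$ embeds the trace integrals of $N$ into the harmonic polynomials. By \eqref{lax}, $\tr(z\cdot T)^k$ is an integral, with $f=(z\cdot x)^k$. These powers span the harmonic polynomials of degree $k$. This proves the first part of Proposition 3.

In a $V$-invariant word the numbers of the three letters are all even or all odd, and the corresponding product of Pauli matrices is $\pm1$ or $\pm\ii$ respectively. It follows that $\tr\cL(z)^k$ is $2(-1)^k$ times the $V$-average of $\tr(z\cdot T)^k$. The $V$-invariant polynomials on $\C^3$ have the Hilbert series $(1+t^3)/(1-t^2)^3$, so the harmonic ones have the series $(1+t^3)/(1-t^2)^2$. Finally, for commuting variables $\tr\cL(z)^{2r}=2(z_1^2I_1+z_2^2I_2)^r$. These span the $r+1$ monomials of degree $r$ in $I_1,I_2$, and $r+1$ is also the dimension of the space of trace integrals of degree $2r$. \qed

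\medskip
We turn to symmetries. On $T=\left(\begin{smallmatrix}x&\xi\\0&y\end{smallmatrix}\right)$ a derivation $\delta$ of $\cB$ acts by $\delta x=b(x)$, $\delta y=b(y)$, $\delta\xi=\Lambda(x,y)\xi$, with polynomial $b$ and $\Lambda$. Invariance under conjugation gives $\Lambda c=b(x)-b(y)$.

\head{Lemma 1.} Let $[N,\delta]=[\,\cdot\,,F]$ with $F\in\cB$. Then $b(x)=b_0+\omega\times x$ with constant $b_0,\omega$. If $b=0$, then $\Lambda=\alpha+\beta J_c$ on $\C^3/\C c$, where $\alpha(x,y)$ and $\beta(x,y)$ are polynomials and $\alpha(x,x)=0$. Moreover, $\varphi(x)=\beta(x,x)$ and $a(x)=\nabla_x\alpha(x,y)|_{y=x}$ satisfy
\begin{equation}\label{bog}
\nabla\varphi=2\ii\curl a .
\end{equation}
In particular, $\varphi$ is harmonic. If also $\varphi=0$, then $\beta=0$ and $\alpha=h_0(x)-h_0(y)$ for a polynomial $h_0$ with $h_0(0)=0$.

\head{Proof.} The hypothesis gives
$$
[\Lambda,J_c]\xi-J_{b(x)-b(y)}\xi\equiv(F(y)-F(x))\,\xi \pmod{\C c}.
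$$
Multiply by $J_c$ and take the trace. We obtain $(b(x)-b(y))\cdot(x-y)=0$, which gives the form of $b$.

Let $b=0$. Then $\Lambda$ acts on $\C^3/\C c$. Taking the trace there shows that $F(x)$ is constant and that $\Lambda$ commutes with $J_c$ on the quotient. On the quotient $J_c$ is not scalar for any $c\ne0$. So $\Lambda=\alpha+\beta J_c$ with $\alpha,\beta$ regular outside the diagonal. The diagonal has codimension three, so $\alpha$ and $\beta$ are polynomials. Differentiating $\Lambda c=0$ gives $\Lambda(x,x)=0$, whence $\alpha(x,x)=0$.

On $\Pi$ put $\lambda(x,y)=\alpha+\beta\kappa_z(c)$ and $\lambda_{jk}=\lambda(x^j,x^k)$. The upper triangular part of the slice is the quotient of the upper triangular triples by the unipotent group. Both $N$ and $\delta$ descend to it, and they commute there because $F(x)$ is constant. The field $\delta$ multiplies $\ell_{01},\ell_{12},\ell_{02}$ by $\lambda_{01},\lambda_{12},\lambda_{02}$, and adds to the last one a bilinear form in the $(0,1)$ and $(1,2)$ entries. Consider the coefficient of $\ell_{01}\ell_{12}$ in the commutator applied to $\ell_{02}$. The bilinear form drops out, since $\theta_{01}+\theta_{12}=\theta_{02}$, and \eqref{three} gives $\lambda_{01}+\lambda_{12}=\lambda_{02}$.

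Therefore $\lambda(x,y)=\mu(x)-\mu(y)$ on $\Pi$, with $d\mu=a\cdot dx+\varphi\,\kappa_z(dx)$. The differential of this form, evaluated on $z=(1,\ii,0)$ and $(0,0,1)$, is $\ii z\cdot\curl a-\frac12z\cdot\nabla\varphi$. It vanishes, and the same holds for every null $z$, which proves \eqref{bog}. If $\varphi=0$, then $a=\nabla h_0$, and $\lambda=h_0(x)-h_0(y)$ on both planes through a generic pair. This gives the last statement. \qed

\medskip
Now let $\delta$ be a symmetry of \eqref{top}. Then $[D_0,\delta]=[\,\cdot\,,\delta G]$, so the $V$-average $\delta^0$ of $\delta$ satisfies the hypothesis of Lemma 1. For it $b=0$, because no nonzero field $b_0+\omega\times x$ is $V$-invariant. We attach to $\delta$ the data $\Lambda,\alpha,\beta,\varphi,a$ of $\delta^0$. They are $V$-invariant. If $\delta$ has degree $d$, then $\varphi$ has degree $d-2$. We write $G(x)=\sum g_jx_j\sigma_j$ and $G(\xi)=\sum g_j\xi_j$ for $\xi\in W$.

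\head{Lemma 2.} We have $\delta(\hat x)=[\hat x,H(x)]$, where $H$ is a traceless polynomial matrix with
$$
H(\eps x)=\sigma_\eps H(x)\sigma_\eps,\qquad H(0)=0,\qquad [G(x),H(x)]=0 .
$$
At a block diagonal equilibrium of $D_0$ let $G_*,H_*$ be the constant matrices with diagonal blocks $G(x^m),H(x^m)$. The fields $D-\iota_{G_*}$ and $\delta-\iota_{H_*}$ commute and vanish at this point. Their linearizations $\cD,\hL$ on $W$ satisfy
\begin{gather}
\cD\xi=\cD_0\xi+\partial G(\xi),\qquad \cD\,\partial M=\partial\bigl(G(x)M-MG(y)\bigr),\qquad \hL\,\partial M=\partial\bigl(H(x)M-MH(y)\bigr),\label{lin}\\
\hL\equiv\alpha(x,\eps y)+\beta(x,\eps y)J_{x-\eps y}\pmod\Gamma\quad\text{on }W_\eps\qquad(\text{when }\dim\Gamma=4).\label{quot}
\end{gather}

\head{Proof.} Since $[D_0,\delta]$ is inner and $D_0$ vanishes at $\hat x$, we have $\cD_0\delta(\hat x)\in\Gamma$, where now $y=x$. The component of $\delta(\hat x)$ in $W_1$ is $b=0$. For $\eps\ne1$ the vector $x-\eps x$ is generically not null, so the component in $W_\eps$ is a multiple of it. The factor is a polynomial, because the two nonzero coordinates of $x-\eps x$ are coprime. This gives $H$. Its uniqueness gives the equivariance, and then $H(0)$ is both scalar and traceless.

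The two fields vanish at the chosen point, and their commutator is $\pm\iota_{[G_*,H_*]}$. So this commutator vanishes there too. Hence $[G(x),H(x)]$ is scalar, and therefore zero. The first formula in \eqref{lin} is immediate, and the other two express invariance under conjugation.

On $W/\Gamma$ the operator $\hL$ commutes with $\cD_0$, whose spectrum is generically simple. So it preserves each $W_\eps$ modulo $\Gamma$. Its block $W_1\to W_1$ is $\Lambda$, because the other $V$-components of $\delta$ and the traceless $H$ map $W_1$ into the other summands. Conjugation by $\diag(1,\sigma_\eps)$ identifies $W_\eps$ at $(x,y)$ with $W_1$ at $(x,\eps y)$. This proves \eqref{quot}. \qed

\head{Lemma 3.} If a symmetry vanishes at every $\hat x$ and its first symbol maps $W$ into $\Gamma$, then it is zero. The same holds for the symmetries of $N$.

\head{Proof.} Otherwise let $\delta_k$, $k\ge1$, be its first nonzero symbol. On upper triangular triples with diagonal $\hat x^0,\dots,\hat x^k$, the field $\delta$ has only the corner block, which equals $\delta_k(\xi^1,\dots,\xi^k)$. By invariance under conjugation, $\delta_k$ vanishes when an argument lies in $\Gamma$. Commutation with $D-\iota_{G_*}$ gives
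$$
\sum_m\delta_k(\dots,\cD\xi^m,\dots)=\cD\,\delta_k(\xi^1,\dots,\xi^k).
$$
Hence some sum $\sum_m\pm\frac12|x^{m-1}-\eps_mx^m|$ is identically an eigenvalue of $\cD$ at $(x^0,x^k)$. For $k\ge2$ this is impossible, since the sum depends on $x^1$. For $k=1$ it must be an eigenvalue on $\Gamma$, that is, $\pm\gamma(x^0)\pm\gamma(x^1)$, where
$$
\gamma(x)=\bigl(g_1^2x_1^2+g_2^2x_2^2+g_3^2x_3^2\bigr)^{1/2}.
$$
But this function does not branch along the quadric $(x^0-\eps_1x^1)^2=0$. For $N$ the proof is the same, with $\gamma=0$. \qed

\medskip
The restrictions on $g$ come from resonances between the eigenvalues of $\cD$ on $\Gamma$ and on $W/\Gamma$. Let $g\ne0$, let $x$ be generic, and choose either local branch of $\gamma$. Let $\bl(x),\br(x)$ be left and right eigenvectors of $G(x)$ with the eigenvalue $\gamma(x)$, normalized by $\bl\br=1$. They are also eigenvectors of $H(x)$, with an eigenvalue $h(x)$. Put
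$$
p=\nabla\gamma,\qquad A=a+\varphi\,p-\nabla h .
$$
Note that $4p^2=4\sum g_j^4x_j^2/\sum g_j^2x_j^2$ is identically $1$ exactly when all $g_j\in\{0,\pm\frac12\}$.

\head{Lemma 4.} If $g\ne0$ is not exceptional, then $A=0$. If $g$ is exceptional, then $A$ is orthogonal to $p$ and to the null vector $z$ with $J_pz=-z/4$.

\head{Proof.} Let $y\ne x$ be close to $x$. Suppose that $\kappa=\gamma(x)-\gamma(y)$ is nonzero and that $(x-y)^2=4\kappa^2$. Take $n\in W_1$, $n\neq0$, with $J_{x-y}n=\kappa n$. By \eqref{lin} and \eqref{quot},
$$
\cD n=\kappa n+\partial G(n),\qquad \hL n=(\alpha+\beta\kappa)n+\partial M
$$
for some $M$. Substitute these into $\cD\hL n=\hL\cD n$, and apply the functional $\partial M\mapsto\bl(x)M\br(y)$. The terms with $M$ cancel, and we get
\begin{equation}\label{res}
\bigl(\alpha+\beta\kappa-h(x)+h(y)\bigr)\,(k\cdot n)=0,\qquad k_j=g_j\,\bl(x)\sigma_j\br(y).
\end{equation}
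At $y=x$ we have $k=p$, since $\br\bl=\frac12(1+G(x)/\gamma)$.

Put $q(v)=v^2-4(p\cdot v)^2$, and call $v$ {\it admissible} if $q(v)=0$, $dq(v)\ne0$ and $p\cdot v\ne0$. For such $v$ the implicit function theorem gives a curve $y=x-\tau v+O(\tau^2)$ along which $(x-y)^2=4\kappa^2$. Along it $n$ tends to an eigenvector $n_0$ of $J_v$ with the eigenvalue $p\cdot v$. If $k\cdot n$ is not identically zero on the curve, then the term of order $\tau$ in the first factor of \eqref{res} gives $A\cdot v=0$. We also use that $n^\perp$ is spanned by $n$ and $x-y$. Thus
\begin{equation}\label{deg}
k\cdot n=0\quad\Longrightarrow\quad \bigl(k\cdot(x-y)\bigr)^2=k^2(x-y)^2 ,
\end{equation}
and the same holds with $p,n_0,v$ in place of $k,n,x-y$.

{\it Suppose that $4p^2\ne1$.} Then $p\cdot n_0\neq0$, since otherwise $(p\cdot v)^2=p^2v^2=4p^2(p\cdot v)^2$. The form $q$ is nondegenerate, so the admissible vectors span $\C^3$. Hence $A=0$.

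{\it Suppose that $g=(\frac12,\frac12,0)$.} This is, up to signed permutations, the only remaining non-exceptional case. The cone $q=0$ is a pair of planes meeting along $(x_1,x_2,0)$. The admissible vectors span $\C^3$ and satisfy $x_1v_2\ne x_2v_1$. Write $\bl=\bl(x)$, $\br=\br(y)$. We have $k\cdot(x-y)=\bl(G(x)-G(y))\br=\kappa\,\bl\br$. Also $4k^2=(\bl\br)^2-(\bl\sigma_3\br)^2$, because $\det(\br\bl)=0$. By \eqref{deg}, $k\cdot n=0$ therefore implies $\bl\sigma_3\br=0$. Then $\sigma_3\br$ is a common eigenvector of the off-diagonal matrices $G(x)$ and $G(y)$. So they are proportional, that is, $x_1y_2=x_2y_1$. This fails on our curve for small $\tau\neq0$. Again $A=0$.

{\it Suppose that $g$ is exceptional.} Then $v=p+tz$ is admissible for all $t\ne0$, and $p\cdot v=\frac14$. Since $J_vz=-z/4$, we have $z\cdot n_0\ne0$. So $p\cdot n_0=-t\,z\cdot n_0\ne0$, and $A\cdot(p+tz)=0$. \qed

\medskip
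It remains to construct the symmetries. Let $P=\zeta^{-m}L^k$, where $k\ge1$ and $1\le m\le2k-1$. Write $P=P_++P_-$, where $P_+$ contains the nonnegative powers of $\zeta$. The formula $\delta_PL=[L,P_+]=-[L,P_-]$ defines a derivation of $\cB$. These are the standard Lax flows \cite{AvM}. For two such elements $P,Q$,
\begin{equation}\label{zc}
\delta_QP_+-\delta_PQ_+=[P_+,Q_+],\qquad [\delta_P,\delta_Q]=0 .
\end{equation}
Indeed, the first equality is the polynomial part of $[P,Q]=0$, and the second follows from it by the Jacobi identity. Define $E_P\in\cB\otimes\Mat_2$ by
\begin{equation}\label{E}
\text{case 1:}\quad \begin{pmatrix}P_+\\ \zeta P_+\end{pmatrix}\equiv E_P\begin{pmatrix}1\\ \zeta\end{pmatrix}\pmod{\cB[\zeta]L};
\qquad\quad
\text{case 2:}\quad E_P=\begin{pmatrix}0&0\\0&P_+(0)\end{pmatrix}.
\end{equation}
The first definition makes sense. For $j=0,1$ the polynomial
$$
\zeta^jP_+-(\zeta^{j-m}L^{k-1})_+L=-\zeta^jP_-+(\zeta^{j-m}L^{k-1})_-L
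$$
has degree at most one in $\zeta$. This remainder is unique, because $\cB$ has no zero divisors.

\head{Lemma 5.} Let $g=(\frac12,\frac12,-\frac12)$ in case 1 and $g=(0,0,\frac12)$ in case 2. The $V$-average of the derivation $\delta_P-[\,\cdot\,,E_P]$ of $\cB\otimes\Mat_2$ restricts to a symmetry of \eqref{top} of degree $k+1$. Its $\varphi$ is the $V$-average of the coefficient of $\zeta^{m-1}$ in $k\,(z(\zeta)\cdot x)^{k-1}$. For $k=2r+1$ it is a nonabelinization of the scalar symmetry whose multiplier is the coefficient of $\zeta^{m-1}$ in $(z_1(\zeta)^2I_1+z_2(\zeta)^2I_2)^r$.

\head{Proof.} First we show that
$$
\delta_QE_P-\delta_PE_Q=[E_P,E_Q].
$$
In case 2 this is \eqref{zc} at $\zeta=0$. In case 1 consider the operators $\nabla_PR=\delta_PR-RP_+$ on $\cB[\zeta]$. They commute by \eqref{zc}, and $\nabla_P(RL)=(\nabla_PR)L$. So they act on $\cB[\zeta]/\cB[\zeta]L$. There they preserve the free submodule with the basis $1,\zeta$, and $\nabla_P$ acts on this basis by $-E_P$. Their commutativity on the basis is the required relation.

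Hence the derivations $\delta_P-[\,\cdot\,,E_P]$ commute. Take $Q=\zeta^{-1}L$. By \eqref{lax}, $\delta_Q=N+[\,\cdot\,,\frac12T_3]$. In cases 1 and 2 respectively,
$$
\tfrac12T_3-E_Q=\tfrac12\begin{pmatrix}-T_3&T_-\\T_+&T_3\end{pmatrix}=\tfrac12(u_1+u_2-u_3),
\qquad\quad \tfrac12T_3-E_Q=\tfrac12u_3 .
$$
So $\delta_Q-[\,\cdot\,,E_Q]$ is $V$-invariant and restricts to $D$. The averages commute with it and preserve $\cA$.

Inner derivations affect neither $\varphi$ nor the commutative limit, so it suffices to study $\delta_P$. For a scalar Laurent polynomial $\psi=\sum\psi_j\zeta^j$,
\begin{equation}\label{cut}
(\psi L)_+=\psi_+L+\psi_{-1}Q_+-\tfrac12\psi_{-2}T_- .
\end{equation}
Let $z(\zeta)\cdot c=0$. The Lax equation for triangular $2\times2$ matrices gives $\alpha+\beta\kappa_z(c)=P_+(y)-P_+(x)$. For $P=Q$ this reads $-Q_+(c)=\kappa_z(c)-c_3/2$. For general $P$, the part of first order in $c$ is $-(\psi\,z(\zeta)\cdot c)_+$ with $\psi=k\zeta^{-m}(z(\zeta)\cdot x)^{k-1}$. By \eqref{cut} it equals $\psi_{-1}\kappa_z(c)$ plus a linear form in $c$ that does not depend on $\zeta$. Hence $\varphi=\psi_{-1}$.

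Finally, put $T_j=-y_j\sigma_j$. Then $u_j$ acts on the antisymmetric vector of $\C^2\otimes\C^2$ as the scalar $y_j$. So the commutative limit of the symmetry is the $V$-average of the field $y_j'=-\frac12\tr(\sigma_j\,\delta_PT_j)$. For $k=2r+1$ we have $P=\psi L$ with $\psi=\zeta^{-m}(z_1^2I_1+z_2^2I_2)^r$. By \eqref{cut}, $\delta_PT_j$ is $\psi_{-1}NT_j$ plus a commutator with $T_j$, and the commutator does not contribute to the trace. \qed

\head{Proof of Proposition 2.} Let $\delta$ be a homogeneous symmetry of degree $d$.

{\it Let $g\ne0$ be non-exceptional.} Lemma 4, applied to both branches of $\gamma$, gives $a\pm\varphi\nabla\gamma=\pm\nabla h$. So $a=0$, and $\varphi$ is constant by \eqref{bog}. The symmetry $D$ has $\varphi=1$ and $a=0$. After subtracting $\varphi D$ we have $\varphi=0$, $a=0$ and $\nabla h=0$. Since $H(0)=0$, it follows that $H=0$. Lemma 1 gives $\alpha=\beta=0$. By \eqref{quot} and Lemma 3, $\delta=0$.

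{\it Let $g=0$.} Now $\cD=\cD_0$. Take a generic pair with $c^2=0$. The vector $\partial1=c\in W_1$ lies in the image of $\cD_0$, and hence so does $\hL\,\partial1=\partial(H(x)-H(y))$. For $\eps\ne1$ the vector $x-\eps y$ is not null, so it is not in the image of $J_{x-\eps y}$. Therefore $H(x)=H(y)$. Thus $H$ is constant in all null directions, and $H=0$.

Next, $\Lambda$ commutes with $J_c$ on the whole of $\C^3$. For null $c$ the matrix $J_c$ is a single nilpotent Jordan block. So $\Lambda$ has a single eigenvalue, which is zero because $\Lambda c=0$. Hence $\alpha=0$ for null $c$, which gives $a=0$. Then $\varphi$ is constant, and Lemmas 1 and 3 give $\delta=\varphi D$. This completes case 3.

{\it Let $g$ be as in Lemma 5.} By Lemmas 1 and 5, the map $\delta\mapsto\varphi$ sends the symmetries of degree $d$ onto the $V$-invariant harmonic polynomials of degree $d-2$. This contributes $t^2(1+t^3)/(1-t^2)^2$ to $\sum s_dt^d$. Let us find the kernel.

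If $\varphi=0$, then $a=\nabla h_0$, and $\hL$ acts on $W/\Gamma$ as the scalar $h_0(x)-h_0(y)$. Put $\tilde H=H-h_0$ and $\tilde h=h-h_0$. Then $\delta-\iota_{\tilde H_*}$ vanishes at the equilibrium, and its linearization maps $W$ into $\Gamma$. By Lemma 4, $\nabla\tilde h$ is orthogonal to $p$ and $z$.

In case 1, $p$ is proportional to $x$. The matrix $\tilde H$ is homogeneous and $\tilde H(0)=0$. So $\tilde h=0$ for both branches, and $\tilde H=0$. By Lemma 3, $\delta=0$.

In case 2 take $\gamma=x_3/2$. Then $p=(0,0,\frac12)$ and $z=(1,-\ii,0)$, and $\tilde H$ is diagonal with first entry $\tilde h=C(x_1-\ii x_2)^{d-1}$. By equivariance, either $\tilde H=0$, or $d=2m+1\geq 3$ and
$$
\tilde H=C(x_1-\ii x_2\sigma_3)^{2m}=CK^m(\hat x).
$$
Here $DK=0$, because $D(u_1+u_2)=(u_1+u_2)u_3$ and $D(u_1-u_2)=-u_3(u_1-u_2)$. Lemma 3 applied to $\delta-C[\,\cdot\,,K^m]$ shows that this symmetry is zero. So the kernel contributes $t^3/(1-t^2)$, which gives the stated series.

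For two symmetries in case 1 or 2, the matrices $H(x),H'(x)$ commute with the non-scalar matrix $G(x)$, and hence with each other. So $[\delta,\delta']=[\delta-\iota_{H_*},\delta'-\iota_{H'_*}]$. This field vanishes at the equilibrium, and by \eqref{quot} its linearization is zero on $W/\Gamma$. By Lemma 3 it is zero.

By Lemma 5 the commutative limits of the symmetries of degree $2r+2$ include all $r+1$ multipliers $I_1^kI_2^l$ with $k+l=r$. Since $s_{2r+2}=r+1$, the nonabelinizations are unique.

Lastly, if $DF=0$, then $[\,\cdot\,,F]$ is a symmetry with $\varphi=0$. We have found all such symmetries, and the centre of $\cA$ is $\C$. This gives the statement about $F$. \qed

\head{Proof of the second part of Proposition 3.} By Lemma 1, we can subtract a translation and a rotation so that $b=0$. Then $\Lambda$ commutes with $J_c$. The Jordan block argument used above for $g=0$ gives $a=0$, so $\varphi$ is constant. By Lemmas 1 and 3, $\delta=\varphi N$. \qed

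\head{Remark 3.} Formula \eqref{E} answers the question of \cite{S} about the Lax pair. The exceptional parameters correspond to two ways of turning the second Lax matrices $P_+$ into flat connections that do not depend on $\zeta$. In case 2 they are reduced modulo $\zeta$, and in case 1 modulo $L$. In case 1 the operator $\partial_t+G$ is, up to conventions, Nahm's Dirac operator at the origin, whose relation to the kernel of $L$ is known in monopole theory \cite{Na,Pa}. By Proposition 2, no other choice of $G$ in \eqref{top} keeps even one higher flow polynomial.

\end{document}
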